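\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Skolem Meets the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of positive integers is a Universal Skolem Set if one can compute
the zeros that any non-degenerate linear recurrence sequence has in it.
Luca, Maynard, Noubissie, Ouaknine, and Worrell found such a set whose
lower density is at least $1/8$, and whose density is $1$ under a uniform
Bateman--Horn conjecture. Luca, Ouaknine, and Worrell later reached
density $1$ unconditionally. Both results rest on deep consequences of
the Subspace Theorem.

We obtain a Universal Skolem Set of density $1$ by a short, unconditional
argument that uses only linear algebra and counting. If a non-degenerate
sequence of order $k$ has coefficients and initial terms of absolute value
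at most $A$, where $A\geq10$, then its zeros in our set are at most
$A^{4k^2}$. The earlier bounds were iterated exponentials.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
An integer sequence $\boldsymbol u=\langle u_n\rangle_{n=0}^\infty$ is
called a \emph{linear recurrence sequence} (LRS) if there are $k\geq1$ and
integers $a_0,\ldots,a_{k-1}$, the last of them non-zero, such that
\begin{equation}
\label{eq:rec}
u_{n+k}=a_0u_{n+k-1}+\cdots+a_{k-1}u_n\qquad(n\geq0)\,.
\end{equation}
The least possible $k$ is the \emph{order} of $\boldsymbol u$, and the
roots of the corresponding polynomial $x^k-a_0x^{k-1}-\cdots-a_{k-1}$ are
its \emph{characteristic roots}. We call $\boldsymbol u$
\emph{non-degenerate} if it is not identically zero and no two distinct
characteristic roots have a root of unity as their ratio. We measure the
size of the data in~\eqref{eq:rec} by
\begin{equation}
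\label{eq:A}
A:=\max\{10,\,|a_0|,\ldots,|a_{k-1}|,\,|u_0|,\ldots,|u_{k-1}|\}\,.
\end{equation}

A \emph{zero} of $\boldsymbol u$ is an index $n$ with $u_n=0$. By the
Skolem--Mahler--Lech theorem a non-degenerate LRS has finitely many zeros,
but the classical proofs do not locate them (see~\cite[Chapter~2]{EPSW}).
The task of deciding whether a zero exists is the Skolem Problem. It was
solved up to order $4$ in the 1980s~\cite{MST,Ver}. Preprints of December
2026 announce a solution in every order. For instance,
Baccetti~\cite{Bac} derives one from the arithmetic estimate behind a
recently announced effective Vojta inequality; there the bound on the
zeros comes from a proof search and is not explicit. We make no use of
these developments.

Luca, Ouaknine, and Worrell~\cite{LOW21} proposed restricting the index
instead of the order. An infinite set $\mathcal S$ of positive integers is
a \emph{Universal Skolem Set} if some algorithm lists the zeros in
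$\mathcal S$ of any given non-degenerate LRS\@. Their first example had
density zero,\footnote{The \emph{density} and \emph{lower density} of
$\mathcal S$ are the limit and the limit inferior of
$\#(\mathcal S\cap[1,N])/N$ as $N\to\infty$.} and in~\cite{LOW22} they
achieved positive lower density for LRS without repeated characteristic
roots. The main theorem of Luca, Maynard, Noubissie, Ouaknine, and
Worrell~\cite{LMNOW} removes that restriction. It provides a decidable set
in which every zero $n$ of a non-degenerate LRS of order $k\geq2$
satisfies
\begin{equation}
\label{eq:old}
n\leq\max\{\exp_3(A^2),\,\exp_5(10^{10}k^6)\}\,,
\end{equation}
where $\exp_j$ is the $j$-th iterate of $\exp$. Their set has lower
density at least $1/8$, and density $1$ under a uniform Bateman--Horn
conjecture. The proof combines Frobenius congruences, height estimates,
the theorems of Schlickewei and Schmidt~\cite{SS} and of Amoroso and
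Viada~\cite{AV09}, and a sieve.

The work closest to ours is that of Luca, Ouaknine, and
Worrell~\cite{LOW25,LOW26}, who obtain density $1$ unconditionally. Their
idea, which we adopt, is to delete every integer that is a zero of an LRS
with much smaller data, and to use the fact that there are few such LRS\@.
To show that little is deleted, they appeal to uniform bounds on the
number of zeros of an LRS, which depend on the Subspace Theorem. The proof
in~\cite{LOW26} uses the bound of Amoroso and Viada~\cite{AV11} together
with a theorem of Jia on primes in short intervals. It replaces
\eqref{eq:old} by a doubly exponential bound.

We give a proof that needs none of these tools. We define a decidable set
$\mathcal S$ of density $1$ in which every zero $n$ of a non-degenerate
LRS satisfies
\begin{equation}
\label{eq:new}
n\leq A^{4k^2}.
\end{equation}
This implies~\eqref{eq:old} for all $k$ and $A$, because with
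$m:=\max\{k,A\}\geq10$ we have
\[
A^{4k^2}\leq\exp(4m^3)\leq\exp_2(m^2)=\max\{\exp_2(A^2),\,\exp_2(k^2)\}\,.
\]
We thus recover the main theorem of~\cite{LMNOW}, with a smaller bound and
with its conditional part made unconditional. As in~\cite{LOW25,LOW26},
the set that witnesses the theorem is a new one. We assert nothing about
the particular set of integers $Pq+a$, with $P,q$ prime, that is used
in~\cite{LMNOW}.

Two observations account for the simplification. The first is that the
deletion argument does not require an LRS to have boundedly many zeros, or
even finitely many. It is enough to have at most $2kN^{1-1/k}$ zeros up to
$N$, and this follows by counting bases of a vector space in two ways. The
second is that this inequality can be written into the definition of
$\mathcal S$. Membership is then decided by integer arithmetic, with no
test for degeneracy, and the density estimate becomes a union bound.

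Weak estimates for the number of zeros have a history of their own. Power
savings with a smaller gain in the exponent are given
in~\cite[Theorem~5.9]{EPSW}; see the account by
Derksen~\cite[Section~1]{Der}, whose Lemma~2.6 also rules out certain
repeated patterns of zeros. Our induction on subspaces is akin to the
Noetherian induction by which Bell, Ghioca, and Tucker~\cite{BGT} treat
return sets of dynamical systems, and our count of differences is the one
familiar from Sidon sets. We prove the estimate we need from scratch.

Section~\ref{sec:background} records one standard fact about LRS\@.
Section~\ref{sec:set} defines $\mathcal S$ and proves~\eqref{eq:new}, and
Section~\ref{sec:density} shows that $\mathcal S$ has density $1$.

\section{Background}
\label{sec:background}

\subsection{Notation}
A \emph{presentation of length $k$} is a tuple of integers
\[
(a_0,\ldots,a_{k-1};u_0,\ldots,u_{k-1})\qquad(k\geq1,\ a_{k-1}\neq0)\,.
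\]
It determines an LRS $\boldsymbol u$ by~\eqref{eq:rec} and a number $A$
by~\eqref{eq:A}. The recurrence need not be minimal, and $\boldsymbol u$
may be degenerate. For a positive integer $N$ we write
\[
Z_{\boldsymbol u}(N):=\#\{n\in\{1,\ldots,N\}:u_n=0\}\,.
\]
All logarithms are natural.

\subsection{Arithmetic progressions}
If $\alpha_1,\ldots,\alpha_s$ are the distinct characteristic roots of an
LRS $\boldsymbol u$, then they are non-zero and
$u_n=\sum_{i=1}^sQ_i(n)\alpha_i^n$ for some polynomials
$Q_i\in\mathbb C[x]$ (see~\cite[Section~1.1.6]{EPSW}). This textbook
formula is the only result on LRS that we quote. It has the following
well-known consequence.

\begin{lemma}
\label{lem:ap}
If $\boldsymbol u$ is non-degenerate, then there are no integers $m\geq0$
and $d\geq1$ such that $u_{m+jd}=0$ for all $j\geq0$.
\end{lemma}
\begin{proof}
Otherwise $\sum_iR_i(j)\beta_i^j=0$ for all $j\geq0$, where
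$\beta_i:=\alpha_i^d$ and $R_i(x):=\alpha_i^mQ_i(m+dx)$. By non-degeneracy
the $\beta_i$ are distinct and some $R_i$, say $R_1$, is non-zero. The
operation $w_j\mapsto w_{j+1}-\beta_\ell w_j$ replaces each $R_i(x)$ by
$\beta_iR_i(x+1)-\beta_\ell R_i(x)$. It preserves the degree of $R_i$ for
$i\neq\ell$, and enough repetitions of it annihilate $R_\ell$. Applying it
repeatedly for $\ell=2,\ldots,s$ leaves a non-zero polynomial $R$ with
$R(j)\beta_1^j=0$ for all $j\geq0$, which is impossible.
\end{proof}

\section{A Universal Skolem Set}
\label{sec:set}
Say that a presentation of length $k$, with associated $\boldsymbol u$ and
$A$, \emph{excludes} the positive integer $n$ if
\begin{equation}
\label{eq:exclude}
n>A^{4k^2},\qquad u_n=0,\qquad\text{and}\qquad
Z_{\boldsymbol u}(n)\leq2kn^{1-1/k}.
\end{equation}
Our set is
\[
\mathcal S:=\{n\geq1:\text{no presentation excludes }n\}\,.
\]

The set $\mathcal S$ is decidable. Indeed, given $n$, the first condition
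in~\eqref{eq:exclude} bounds both $k$ and $A$, since $A\geq10$. For each
of the finitely many presentations that satisfy it, we compute
$u_1,\ldots,u_n$ and test whether $u_n=0$ and
$Z_{\boldsymbol u}(n)^k\leq(2k)^kn^{k-1}$. By the next theorem, a finite
search therefore finds all the zeros in $\mathcal S$ of a non-degenerate
LRS\@.

\begin{theorem}
\label{thm:bound}
Let $\boldsymbol u$ be a non-degenerate LRS satisfying~\eqref{eq:rec}, and
let $A$ be given by~\eqref{eq:A}. Then every zero of $\boldsymbol u$ in
$\mathcal S$ is at most $A^{4k^2}$.
\end{theorem}

It suffices to show that
\begin{equation}
\label{eq:sparse}
Z_{\boldsymbol u}(N)\leq2kN^{1-1/k}\qquad\text{for every integer }N\geq1\,.
\end{equation}
For then a zero $n\in\mathcal S$ meets the last two conditions
of~\eqref{eq:exclude}, and so it must fail the first. We
prove~\eqref{eq:sparse} in three steps.

\medskip
\textbf{Step 1: Subspaces.}
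Put $\boldsymbol x_n:=(u_n,\ldots,u_{n+k-1})^\top\in\mathbb Q^k$.
By~\eqref{eq:rec} there is a $k\times k$ integer matrix $M$ with
$\boldsymbol x_{n+1}=M\boldsymbol x_n$ for all $n$. Let
$H\subseteq\mathbb Q^k$ be the subspace of vectors with first coordinate
zero, so that $u_n=0$ exactly when $\boldsymbol x_n\in H$. Fix $N$, put
$D:=2N^{1-1/k}$, and for each linear subspace $V\subseteq H$ define
\[
z(V):=\#\{n\in\{1,\ldots,N\}:\boldsymbol x_n\in V\}\,.
\]
We show by induction on $r:=\dim V$ that
\begin{equation}
\label{eq:induct}
z(V)\leq rD\,.
\end{equation}
The case $V=H$ then gives~\eqref{eq:sparse}.

If some $\boldsymbol x_n$ were zero, then $\boldsymbol u$ would vanish
from $n$ onwards, contrary to Lemma~\ref{lem:ap}. This settles the case
$r=0$. Now let $r\geq1$ and put
\[
w:=z(V)-(r-1)D\,.
\]
We must show that $w\leq D$, and so we may assume that $w>0$. Call a tuple
$(n_1,\ldots,n_r)\in\{1,\ldots,N\}^r$ a \emph{frame} if
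$\boldsymbol x_{n_1},\ldots,\boldsymbol x_{n_r}$ is a basis of $V$.

\medskip
\textbf{Step 2: There are at least $w^r$ frames.}
Choose $n_1,\ldots,n_r$ in turn, requiring $\boldsymbol x_{n_i}$ to lie in
$V$ but outside the span $W$ of
$\boldsymbol x_{n_1},\ldots,\boldsymbol x_{n_{i-1}}$. Here $W$ is a
subspace of $V$ of dimension at most $r-1$, so $z(W)\leq(r-1)D$ by the
induction hypothesis. Hence at each stage there are $z(V)-z(W)\geq w$
choices for $n_i$, and every completed tuple is a frame.

\medskip
\textbf{Step 3: There are at most $(2N)^{r-1}$ frames.}
The list of differences $(n_2-n_1,\ldots,n_r-n_1)$, which is empty when
$r=1$, takes at most $(2N)^{r-1}$ values. If there were more frames than
this, then two of them would share a list. They would have the form
\[
(n_1,\ldots,n_r)\qquad\text{and}\qquad(n_1+d,\ldots,n_r+d)
\]
with $d\geq1$. Then $M^d\boldsymbol x_{n_i}=\boldsymbol x_{n_i+d}\in V$
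for each $i$. Since the $\boldsymbol x_{n_i}$ span $V$, it follows that
$M^dV\subseteq V$. Consequently
\[
\boldsymbol x_{n_1+jd}=M^{jd}\boldsymbol x_{n_1}\in V\subseteq H
\qquad(j\geq0)\,.
\]
Thus $u_{n_1+jd}=0$ for all $j\geq0$, contrary to Lemma~\ref{lem:ap}.

\medskip
Steps 2 and 3 give $w^r\leq(2N)^{r-1}$. As $r\leq k$, we obtain
$w\leq(2N)^{1-1/r}\leq D$. This proves~\eqref{eq:induct}, and with it
Theorem~\ref{thm:bound}.\qed

\section{The Density of \texorpdfstring{$\mathcal S$}{S}}
\label{sec:density}
It remains to count the excluded integers.

\begin{theorem}
\label{thm:density}
For every integer $N\geq2$,
\[
\#\bigl(\{1,\ldots,N\}\setminus\mathcal S\bigr)
\leq N(\log N)\exp\Bigl(-\tfrac34\sqrt{\log N}\Bigr)\,.
\]
In particular, $\mathcal S$ is a Universal Skolem Set of density $1$.
\end{theorem}
\begin{proof}
Consider a presentation of length $k$ that excludes some integer in
$[1,N]$, and let $n$ be the largest such integer. Every integer that it
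excludes from $[1,N]$ is a zero of $\boldsymbol u$ in $[1,n]$. By the last
condition of~\eqref{eq:exclude}, there are at most
$2kn^{1-1/k}\leq2kN^{1-1/k}$ of these.

By the first condition of~\eqref{eq:exclude}, such a presentation has
\[
10\leq A<B_k:=N^{1/(4k^2)}.
\]
Since $4\log10>9$, this forces $k<K:=\frac13\sqrt{\log N}$. Moreover, its
$2k$ entries lie in $[-B_k,B_k]$, and $(2B_k+1)^2\leq9B_k^2\leq B_k^3$
because $B_k>10$. Hence for each $k$ the number of such presentations is
at most $B_k^{3k}=N^{3/(4k)}$.

The number of excluded integers in $[1,N]$ is therefore at most
\[
\sum_{1\leq k<K}N^{3/(4k)}\cdot2kN^{1-1/k}
\leq2K^2N^{1-1/(4K)}
\leq N(\log N)\exp\Bigl(-\tfrac34\sqrt{\log N}\Bigr)\,.
\]
This is $o(N)$, so $\mathcal S$ has density $1$ and in particular is
infinite. As $\mathcal S$ is decidable, Theorem~\ref{thm:bound} shows that
it is a Universal Skolem Set.
\end{proof}

\end{document}
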